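\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Density waves and jam velocity in a slow-to-start cellular automaton for traffic flow: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper the velocity of density waves is derived analytically for the traffic cellular automaton with velocity-dependent randomization. For $v_{max}=1$ the stationary state is found on every finite ring, which confirms a recent conjecture. The position and the asymptotic shape of the peak of the $T$-point density autocorrelation are then calculated for all densities and noise levels in the slow-to-start range. The wave velocity is strictly decreasing in the density. For weak noise $p$ it differs from the waiting-time value by a term of order $p^{1/2}$, and the jamming transition is a crossover of width $p^{1/3}$. For arbitrary $v_{max}$ we prove upper and lower bounds on the flow of a large ring which meet as $p\to0$. They establish the relation between jam velocity and maximum flow in this limit.
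\end{abstract}

\section{Introduction}
\label{sec:intro}

The upstream motion of jams is a basic test for any traffic model. Neubert, Lee and Schreckenberg \cite{NLS} measured it in the Nagel-Schreckenberg automaton \cite{NS} and its slow-to-start variants by locating the peak of a $T$-point density autocorrelation. In simulations with $v_{max}=5$ they found a velocity $V_J$ nearly independent of the density, and they explained it by the point of maximum flow,
\begin{equation}
V_J\approx\frac{J_{max}}{\rho_{max}-1}.
\label{eq:nls}
\end{equation}
For velocity-dependent randomization (VDR) \cite{BSSS} they also gave a waiting-time estimate. They attributed the deviations from it to sub-jams but did not calculate them. The original automaton is solved for $v_{max}=1$ \cite{SSNI}. For larger $v_{max}$, fluctuating hydrodynamics and simulations indicate Kardar-Parisi-Zhang (KPZ) scaling of the two-point function around the kinematic velocity $J'(\rho)$ \cite{GSSS}. Rigorous slow-to-start results exist for related models with a single speed, either without noise on moving cars \cite{CFP,FR} or with a holdback rule \cite{SS}. For the noisy VDR model the best theory known to us is the improved mean-field theory of Dai, Schadschneider and Schreckenberg \cite{DSS}. It describes the stationary state at $v_{max}=1$, and its authors suggest that it may be exact.

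We describe the model as a chain of queues (Section~\ref{sec:model}). For $v_{max}=1$ this proves the suggestion of \cite{DSS} and also gives the dynamics: we calculate the autocorrelation of \cite{NLS}, the velocity at its peak and the effect of the sub-jams. For every $v_{max}$ we then bound the flow from both sides and obtain the right-hand side of (\ref{eq:nls}) up to explicit errors (Section~\ref{sec:results}). The solvable case rests on the reversibility arguments of Burke and Reich \cite{BR} and on a generating-function method developed for last-passage percolation \cite{Rains,EJS}. The bounds for general $v_{max}$ need no knowledge of the stationary state.

\section{The model}
\label{sec:model}

A ring of $L$ cells carries $0<N<L$ cars, $\rho=N/L$. Car $i$ follows car $i-1$ and has position $x_i$, velocity $v_i$ and gap $g_i=x_{i-1}-x_i-1$. We write $m=v_{max}$. All cars are updated in parallel:
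\begin{itemize}
\item Acceleration: $v_i\leftarrow\min(v_i+1,g_i,m)$.
\item Noise: $v_i\leftarrow\max(v_i-1,0)$, with probability $\tp$ if the car was standing before the update and with probability $p$ otherwise.
\item Movement: $x_i\leftarrow x_i+v_i$.
\end{itemize}
We assume $0<p\le\tp=p+p_{VDR}<1$ and put $q=1-p$, $\tq=1-\tp$. The case $p_{VDR}=0$ is the automaton of \cite{NS}. The flow is $J=\rho\av{v}$. From the first update on,
\begin{equation}
g_i\ge v_{i-1},
\label{eq:gap}
\end{equation}
and only such configurations are considered.

As in the usual zero-range mapping \cite{Evans}, we number the empty cells (holes) in driving direction. The $n_y\ge0$ cars between the holes $y-1$ and $y$ form the \emph{site} $y$, so that car $i$ is at site $x_i+i$. Only the front car of a site can move, and by (\ref{eq:gap}) it is standing if $n_y\ge2$. The noise can therefore be generated by independent uniform variables $U(y,t)\in(0,1)$: it acts on the front car of site $y$ in the step $t\to t+1$ if $U(y,t)<p$, or if $U(y,t)<\tp$ when that car is standing.

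A hole moves one cell upstream whenever a car passes it. Its mean speed is
\begin{equation}
u=\frac{J}{1-\rho}.
\label{eq:u}
\end{equation}
A compact jam stays behind one and the same hole as long as it exists. The right-hand side of (\ref{eq:nls}) is $-u(\rho_{max})$.

With the occupation numbers $\eta_x(t)$ of the cells, the local density and the autocorrelation of \cite{NLS} for a trial velocity $V$ are
\begin{equation}
\rho_l(x,t)=\frac1\lambda\sum_{j=0}^{\lambda-1}\eta_{x+j}(t),\qquad
C_V=\Big\langle\prod_{j=0}^{T-1}\rho_l\big(\lfloor Vj\Delta T\rfloor,j\Delta T\big)\Big\rangle .
\label{eq:C}
\end{equation}
The average refers to the stationary state in the limit $L\to\infty$.

\section{Analytical results and their discussion}
\label{sec:results}

We begin with $m=1$. For $0<u<\tq$ let
\begin{equation}
w(u)=1+\frac{\tp}{\tq-u}-\frac{p_{VDR}}{\tq-qu},\qquad R(u)=u\,w(u).
\label{eq:w}
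\end{equation}
All Taylor coefficients of $w$ are positive, since $\tp>p_{VDR}\,q^k$. Hence $w'$, $R'$ and $R''$ are positive, and $R$ grows from $0$ to $\infty$. We shall show that density, flow and compressibility are
\begin{equation}
\rho=\frac{R}{1+R},\qquad J=\frac{u}{1+R},\qquad \chi=\frac{u(1-u)R'}{(1+R)^3},
\label{eq:fd}
\end{equation}
and that the density waves travel with
\begin{equation}
V_J=\frac{dJ}{d\rho}=-u+\frac{1+R}{R'}=\frac{1-u^2w'}{R'} .
\label{eq:VJ}
\end{equation}
The precise statement is the following. For fixed $T\ge2$, $p$, $\tp$ and $0<\rho<1$, uniformly in $V$, $\lambda\ge1$ and $\Delta T\ge1$,
\begin{equation}
C_V=\rho^T+\frac{\chi\rho^{T-2}}{\lambda}\left[\sum_{k=1}^{T-1}(T-k)\Big(1-\frac{k\Delta T}{\lambda}|V-V_J|\Big)_+
+O\Big(\big(\Delta T/\lambda^{3/2}\big)^{1/6}\Big)\right],
\label{eq:main}
\end{equation}
where $a_+=\max(a,0)$. If $\lambda\le\Delta T$ and $\Delta T/\lambda^{3/2}\to0$, every maximizer of $C_V$ therefore converges to $V_J$. The derivation takes four steps.

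\step{The stationary state.}
A site holds $r\ge0$ standing cars and, behind them, $\sigma\in\{0,1\}$ moving cars. Let $d\in\{0,1\}$ be the number of cars leaving it in the next step, and $\kappa(d|r,\sigma)$ its law:
\[
\kappa(1|0,0)=0,\qquad\kappa(1|0,1)=q,\qquad\kappa(1|r,\sigma)=\tq\quad(r\ge1).
\]
The update is $r_y'=r_y+\sigma_y-d_y$ and $\sigma_{y+1}'=d_y$. Define $\nu(1)=1-\nu(0)=u$ and
\begin{equation}
\pi(0)=z=\frac{\tq-u}{\tq-qu},\qquad \pi(r)=(1-z)(1-\zeta)\zeta^{r-1}\quad(r\ge1),\qquad \zeta=\frac{u\tp}{(1-u)\tq}.
\label{eq:pi}
\end{equation}
Then, with $r'=r+\sigma-d$,
\begin{equation}
\pi(r)\,\nu(\sigma)\,\kappa(d|r,\sigma)=\pi(r')\,\nu(d)\,\kappa(\sigma|r',d).
\label{eq:balance}
\end{equation}
For $\sigma=d$ this is trivial. For $\sigma\ne d$ it reads $\pi(0)up=\pi(1)(1-u)\tq$ and $\pi(r)u\tp=\pi(r+1)(1-u)\tq$ for $r\ge1$, and both follow from (\ref{eq:pi}).

Multiply (\ref{eq:balance}) over all sites and sum over the $\sigma_y$ at fixed $r'_y$ and $d_y$. The factors $\kappa(\sigma_y|r_y',d_y)$ sum to one, so $\prod_y\pi(r_y)\nu(\sigma_y)$ is stationary. At fixed $N$ the powers of $\zeta$ drop out. Each configuration on the ring admits the same number of labellings of its holes. The stationary probability of a configuration obeying (\ref{eq:gap}) is thus
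\begin{equation}
P\propto\Big(\frac{\tq}{\tp}\Big)^{N_1}\Big(\frac{p}{\tp}\Big)^{N_J},
\label{eq:weight}
\end{equation}
where $N_1$ counts the moving cars and $N_J$ the maximal blocks of adjacent standing cars. The stationary state is unique, because a compact jam at a prescribed place can be reached from every configuration.

The mean of $n=r+\sigma$ is $u+(1-z)/(1-\zeta)=R(u)$. By the local limit theorem the sites become independent as $L\to\infty$, with $u$ fixed by $R(u)=\rho/(1-\rho)$. Each hole is passed with probability $u$ per step, which gives $\rho$ and $J$ in (\ref{eq:fd}). The holes form a renewal process whose spacing $1+n$ has variance $\zeta\,dR/d\zeta=u(1-u)R'$. This gives $\chi$, the variance of the number of cars per cell in a long window.

The weight (\ref{eq:weight}) is a product over pairs of successive cars, as assumed in \cite{DSS}. A standing car moves in the next step with probability $a=\tq(1-\zeta)=(\tq-u)/(1-u)$. In this variable the first equation of (\ref{eq:fd}) becomes
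\[
(1-\rho)(\tq-a)(p\tq+p_{VDR}a^2)=\rho\,a(1-a)(p\tq+p_{VDR}a),
\]
which is their equation (A.21). Their solution is therefore exact. The proof of (\ref{eq:weight}) holds for $0<\tp<p<1$ as well.

\step{The waiting times.}
Feed one site with independent arrivals $\sigma(t)$ of law $\nu$, and let $r(0)$ have law $\pi$. Multiplying (\ref{eq:balance}) over the times $0,\dots,k-1$ shows that its history has the same law when it is read backwards with $\sigma$ and $d$ exchanged. In particular, the departures are independent with law $\nu$. The arrivals at a site up to time $t$ depend only on the preceding $t$ sites. Applying this result site by site shows that the arrivals at every site of the stationary infinite road are independent with law $\nu$.

Let $\av{\cdot}_0$ be the stationary average conditioned on $\sigma_1(0)=1$. Call the car which has just arrived at site 1 car 0, and place it in cell 1. We claim that its waiting times at the sites $1,2,\dots$ are independent and identically distributed.

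The event that a car arrives at site 1 at time 0 and stays for $k$ steps is
\[
B_k=\Big\{\sigma(0)=d(k-1)=1,\ \sum_{t<k}d(t)=r(0)+1\Big\}.
\]
By conservation of cars the last condition is equivalent to $\sum_{t<k}\sigma(t)=r(k)+1$, so $B_k$ is invariant under the reversal. It is independent of $\sigma(1),\dots,\sigma(k-1)$, because no car is influenced by its followers. It is then also independent of $d(0),\dots,d(k-2)$. Apart from $\sigma_2(k)=d(k-1)$, the state of the sites $y\ge2$ at time $k$ is a function of these departures and of the initial state and noise of those sites. Given $B_k$, this state consequently has the stationary law conditioned on $\sigma_2(k)=1$. The claim follows by induction.

A standing front car leaves after a time with generating function $h(\xi)=\tq\xi/(1-\tp\xi)$. For a car arriving at an empty site the generating function is
\[
\psi(\xi)=\xi\,[q+p\,h(\xi)]=\xi\,\frac{q-p_{VDR}\,\xi}{1-\tp\xi},
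\]
and behind $r\ge1$ standing cars it is $h^{r+1}$. With $\omega=1/(1-u)$ the waiting time thus has the generating function
\begin{equation}
z\,\psi(\xi)+(1-z)\frac{(1-\zeta)h(\xi)^2}{1-\zeta h(\xi)}=\frac{\psi(\omega\xi)}{\psi(\omega)},\qquad 0<\xi<\frac{1}{\tp\,\omega}.
\label{eq:wait}
\end{equation}
To check the equality, use $\tp+\zeta\tq=\tp\omega$, $(1-z)(1-\zeta)\tq=zp(\omega-1)$ and $z=\omega/\psi(\omega)$. The mean waiting time is $w(u)$. A stationary Markov chain observed at its visits to a set is again stationary. Applied to the sites $1,\dots,y$ and the set $\{\sigma_1=1\}$, this shows that every later car has the same joint law of waiting times as car 0.

\step{The flow past a moving observer.}
Let $H(x,t)$ be the label of the rearmost car beyond cell $x$ at time $t$, normalized by $H(0,0)=0$. Then $\av{H(x,t)}=Jt-\rho x$. With $x_t=\lfloor V_Jt\rfloor$ we show that, for large $t$ and positive constants $c_1$, $c_2$,
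\begin{equation}
c_1t^{1/3}\le\big\langle|H(x_t,t)-\av{H(x_t,t)}|\big\rangle\le c_2t^{1/3}.
\label{eq:kpz}
\end{equation}
The method is that of \cite{EJS}. It needs an exact exponential moment and a representation as a maximum, and we first establish both for the present model.

Let $G(i,y)$ be the time at which car $i\ge0$ passes hole $y\ge0$. We allow two parameters. The arrivals at site 1 have rate $u_1$, while the sites $y\ge1$ start from the conditioned stationary law with parameter $u_2$. Put $e^{\theta_j}=1/(1-u_j)$ and
\[
\Phi(\theta)=i\ln(e^\theta-1)+y\ln\psi(e^\theta).
\]
The weight $e^{(\theta_1-\theta_2)G(i,0)}$ changes the rate of the first $i$ arrivals from $u_1$ to $u_2$, at the price of a factor $(e^{\theta_1}-1)/(e^{\theta_2}-1)$ for each of them. After this change $G(i,y)-G(i,0)$ is a sum of $y$ independent waiting times of law (\ref{eq:wait}). Hence
\begin{equation}
\av{e^{(\theta_1-\theta_2)G(i,y)}}_{\theta_1,\theta_2}=e^{\Phi(\theta_1)-\Phi(\theta_2)},
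\label{eq:rains}
\end{equation}
the analogue of an identity of Rains \cite{Rains}.

For the second ingredient put $S(i,y)=G(i,y)-i-y$. Car $i$ first tries to pass hole $y$ at the level $\max\{S(i,y-1),S(i-1,y)\}$, and each failure raises the level by one. It is moving at an attempt exactly if the level equals $S(i,y-1)$. Take independent random sets of integers $O_i$, $O_{i,y}$ ($y\ge1$) and $O_{i,0}$, which contain each integer independently with the probabilities $\tq/q$, $q$ and $u_1q/\tq$, respectively. Here $p\le\tp$ is used. Let $\phi_{i,y}(s)$ be the smallest element of $O_i\cap O_{i,y}$ not below $s$. Given an independent trajectory of car 0, the process is realized by
\begin{equation}
S(i,0)=\phi_{i,0}\big(S(i-1,0)\big),\qquad
S(i,y)=\phi_{i,y}\big(\max\{S(i,y-1),S(i-1,y)\}\big)
\label{eq:rec}
\end{equation}
for $i,y\ge1$. Indeed, the arrivals have rate $u_1$. The level $S(i,y-1)$ is already known to lie in $O_i$, so an attempt there succeeds with probability $q$. Higher levels have not yet been inspected, so attempts there succeed with probability $\tq$. In the levels $S$ the process is of the type known from Bernoulli-geometric queues \cite{Martin} and from the exclusion process with generalized update, for which KPZ fluctuations have been found with non-stationary initial conditions \cite{gTASEP}.

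The maps $\phi_{i,y}$ are nondecreasing and so commute with the maximum. Iterating (\ref{eq:rec}) gives $G=\max(G_a,G_b)$, where $G_a$ collects the lattice paths starting from the boundary $y=0$ and $G_b$ those starting from $i=0$. The law of $G_a$ does not depend on $u_2$, and that of $G_b$ does not depend on $u_1$. Moreover $G$ is nonincreasing in $u_1$. For $e^\theta=\omega$ and small $\epsilon>0$, (\ref{eq:rains}) therefore yields
\begin{equation}
e^{\Phi(\theta+\epsilon)-\Phi(\theta)}\le\av{e^{\epsilon G}}_0\le e^{\Phi(\theta+\epsilon)-\Phi(\theta)}+e^{\Phi(\theta)-\Phi(\theta-\epsilon)}.
\label{eq:sandwich}
\end{equation}

Now $\Phi'=i/u+yw$ and $\Phi''=(1-u)(yw'-i/u^2)$. Choose $y=\lfloor t/R'\rfloor$ and $i=y-x_t$. By (\ref{eq:VJ}),
\[
\Phi'=t+O(1),\qquad\Phi''=O(1),\qquad\Phi'''=6\gamma t+O(1),\qquad \gamma=\frac{(1-u)^2R''}{6uR'}>0,
\]
and $i=\av{H(x_t,t)}+O(1)$. The fourth derivative is $O(t)$ near $\theta$. For $\epsilon=At^{-1/3}$ with fixed $A>0$, (\ref{eq:sandwich}) becomes
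\begin{equation}
e^{\gamma A^3}-o(1)\le\av{e^{\epsilon(G-\Phi')}}_0\le2e^{\gamma A^3}+o(1).
\label{eq:mgf}
\end{equation}
The same holds at the point $(i-k,y-k)$ with $k=\lceil t^{1/3}\rceil$, where $\Phi'=t-O(t^{1/3})$ and $\Phi''=O(t^{1/3})$.

Since $H(x_t,G(i,y))=i$ and $H$ grows by at most one per step, we have $(i-H)_+\le(G-t)_+$ for $H=H(x_t,t)$. Thus $\av{(i-H)_+^2}_0=O(t^{2/3})$ by (\ref{eq:mgf}). To remove the conditioning, let $\ell$ be the distance from car 0 to the next moving car ahead, which has exponential tails. A stationary average equals $J$ times the conditioned average of the sum over the shifts of the origin by $0,\dots,\ell-1$ cells. Each such shift changes $H$ by at most $\ell$. The Cauchy-Schwarz inequality gives
\[
\av{(i-H)_+}\le J\av{\ell\,(i-H)_++\ell^2}_0=O(t^{1/3}).
\]
As $\av{|H-\av H|}=2\av{(\av H-H)_+}$, the upper bound in (\ref{eq:kpz}) follows.

For the lower bound apply the Paley-Zygmund inequality at $(i-k,y-k)$, using (\ref{eq:mgf}) with $A$ and $2A$. With a probability bounded away from zero, $G-\Phi'\ge(\gamma A^2-A^{-1}\ln4)\,t^{1/3}$. For large $A$ this implies $G(i-k,y-k)>t$ and hence $H<i-k$. The conditioning event has probability $J>0$, so (\ref{eq:kpz}) is proved.

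\step{The autocorrelation.}
Put $X(x,t)=\lambda[\rho_l(x,t)-\rho]$. By (\ref{eq:pi}), the road at a fixed time is an irreducible aperiodic Markov chain in $x$ with the three states hole, moving car and standing car. Therefore
\[
\av{X(x,0)X(0,0)}=\chi\,(\lambda-|x|)_++O(1),\qquad\av{|X|^j}=O(\lambda^{j/2}).
\]
By conservation of cars, $D=X(x,t)-X(x-x_t,0)$ is the difference of the flows through the two edges of a moving window. Each of them is distributed as $H(x_t,t)$, so $\av{|D|}=O(t^{1/3})$ by (\ref{eq:kpz}). With $X=X(0,0)$,
\[
|\av{DX}|\le\av{|D|}^{1/2}\av{D^2}^{1/4}\av{X^4}^{1/4}=O(t^{1/6}\lambda^{3/4}).
\]
It follows that
\[
\av{X(x,t)X(0,0)}=\chi\,(\lambda-|x-V_Jt|)_++O(t^{1/6}\lambda^{3/4}).
\]
Now expand the product in (\ref{eq:C}). The linear terms vanish. There are $T-k$ pairs at time distance $k\Delta T$. The terms with three or more factors $X/\lambda$ are $O(\lambda^{-3/2})$ by H\"older's inequality. This proves (\ref{eq:main}).

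\step{Dependence on density and noise.}
From (\ref{eq:VJ}) we have $dV_J/du=-(1+R)R''/R'^2<0$. The wave velocity is thus an analytic and strictly decreasing function of $\rho$. It falls from $\tq/(\tq+p)$ at $\rho=0$ to the waiting-time value $-\tq$ of \cite{NLS} at $\rho=1$. The right-hand side of (\ref{eq:nls}) is its average over $\rho_{max}\le\rho\le1$ and agrees with it at exactly one density.

A plateau appears for weak noise. Keep $p_{VDR}\in(0,1)$ fixed, let $p\to0$, and define
\[
\rho^*=\frac{\tq}{m+\tq}.
\]
With $\Delta u=\tq-u$, equation (\ref{eq:w}) reads
\begin{equation}
w=1+\frac{p\tq\,(\tp+\Delta u)}{\Delta u\,(p\tq+q\Delta u)}=1+\frac{p\tp\tq}{\Delta u^2}\Big[1+O\Big(\Delta u+\frac{p}{\Delta u}\Big)\Big],
\label{eq:wexp}
\end{equation}
and to the same accuracy $w'=2p\tp\tq/\Delta u^3$. At a fixed density above $\rho^*$ we have $R=\rho/(1-\rho)>\tq$. To leading order $\Delta u=\tq\sqrt{p\tp/(R-\tq)}$ and $R'=2(R-\tq)/\Delta u$, so that
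\begin{equation}
V_J=-\tq+\tq\sqrt{p\tp}\;\frac{1+3R-2\tq}{2(R-\tq)^{3/2}}+O(p).
\label{eq:subjam}
\end{equation}
This is the reduction of $|V_J|$ by the sub-jams. The mean length $1/(1-\zeta)$ of a compact jam is of order $p^{-1/2}$.

Near $\rho^*$ put $\Delta u=\tq(p\tp)^{1/3}s$ with $s>0$ fixed. Then (\ref{eq:wexp}) gives
\begin{equation}
\frac{\rho-\rho^*}{(p\tp)^{1/3}}\to\frac{s^{-2}-\tq s}{(1+\tq)^2},\qquad V_J\to\frac{\tq\,(s^3-2)}{\tq s^3+2}.
\label{eq:cross}
\end{equation}
The jamming transition is thus a smooth crossover of width $p^{1/3}$. The maximum flow lies at $s^3=2$, whence
\begin{equation}
\frac{J_{max}}{\rho_{max}-1}=-\tq+\tq\,(2p\tp)^{1/3}+O(p^{2/3}).
\label{eq:chord}
\end{equation}
Comparison with (\ref{eq:subjam}) shows that (\ref{eq:nls}) becomes exact as $p\to0$, with an error of order $p^{1/3}$.

\step{Arbitrary maximum velocity.}
How much of this survives for $m>1$, where the stationary state is unknown? For every $m$ and all stationary states with $N/L\to\rho\in(0,1)$ we prove
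\begin{equation}
\limsup_{L\to\infty}J\le[\tq+(m-1)p]\,(1-\rho).
\label{eq:upper}
\end{equation}
If $p\le1/(256\,m^5)$, then on every ring
\begin{equation}
J\ge\Big(1-\frac{\delta}{\tq}\Big)\min\{m\rho,\ \tq(1-\rho)\},\qquad\delta=2(mp)^{1/4}.
\label{eq:lower}
\end{equation}
Trivially $J\le m\rho$. When first $L\to\infty$ and then $p\to0$, the fundamental diagram therefore converges to the triangle $\min\{m\rho,\tq(1-\rho)\}$ proposed heuristically in \cite{BSSS}.

For all $\rho\ge\rho^*$ the limiting speed (\ref{eq:u}) lies between $\tq-\delta$ and $\tq+(m-1)p$. For $\delta<\tq$, the inequalities $m\rho_{max}\ge J_{max}\ge(1-\delta/\tq)m\rho^*$ and (\ref{eq:upper}) give, for every limit point as $L\to\infty$,
\begin{equation}
\tq-2\delta\le\frac{J_{max}}{1-\rho_{max}}\le\tq+(m-1)p .
\label{eq:general}
\end{equation}
The bound (\ref{eq:upper}) needs no small parameter. It shows that the part of the homogeneous high-flow branch above this line is not stationary on a large ring, as was expected in \cite{BSSS}.

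\step{Proof of the upper bound.}
The idea is that a sufficiently large flow would let a single seeded jam grow for ever. A similar mechanism is used in \cite{SS}. The difficulty here is that a jam also alters its own inflow.

Label the holes from a randomly chosen one. Since $\av{n_y}$ is bounded, every sequence of stationary states has a locally convergent subsequence. The limit is a process on the sites $y\in\mathbb Z$ which is invariant under shifts in $y$ and $t$, and it has the limiting value of $u$.

Define $Z_y(t)$ by $Z_0(0)=0$ and $Z_{y-1}-Z_y=n_y$, with $Z_y$ increasing by one whenever hole $y$ is passed. By the ergodic theorem $Z_y(t)/t$ converges. The limits are ordered in $y$ and have the same mean $u$, so they coincide with one random variable $\hat u$. It suffices to prove $\hat u\le\tq+\beta$ almost surely, where $\beta=1-q^{m-1}\le(m-1)p$.

(i) We first confine the upstream influence. Let $b(0)=0$. Put $b(t+1)=b(t)-1$ if $U(y,t)<p$ for some $y$ with $b(t)-m+2\le y\le b(t)$, and $b(t+1)=b(t)$ otherwise. Then $b(t)/t\to-\beta$. Let $\mathcal F$ be generated by the initial state and the variables $U(b(t)-j,t)$ with $j\ge0$. The remaining noise variables are independent and uniform given $\mathcal F$.

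For $y\le b(t)$, the state of site $y$ and $Z_y(t)$ are determined by $\mathcal F$. We show this by induction, writing $b=b(t)$. The move of a car at a site $y\le b$ can depend on the sites beyond $b$ only if it is the foremost such car and $y+\min(v+1,m)\ge b+2$. It is then moving, and $y\ge b-m+2$. Without noise it lands beyond $b$ in any case. With noise it lands at $b$ or beyond, and $b(t+1)=b-1$. This completes the induction.

Also $\hat u$ is $\mathcal F$-measurable up to null sets. Being invariant under shifts in $y$, it can be approximated by functions of finitely many variables located arbitrarily far upstream, and $b(t)\ge-t$.

Suppose now that $\hat u>\tq+\beta+2\epsilon$ with positive probability for some $\epsilon>0$. We condition on $\mathcal F$ and work on this event.

(ii) Next we seed a jam. By shift invariance there are infinitely many cars at positive sites. Take $m$ consecutive ones, whose noise is independent of $\mathcal F$. A car on which the noise acts in every step never speeds up. Let the noise always act on the first of them, so that its velocity stays at most $m-1$ after one step.

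Suppose that the $j$th car, $j<m$, has velocity at most $m-j$ from some time on. Leave its follower free of noise until, after that time, it moves by its whole gap. This must happen, since otherwise it would reach velocity $m$ and overtake. Its gap is then at most $m-j$. From then on let the noise always act on it, so that its velocity stays at most $m-j-1$.

Under this prescription the $m$th car eventually stops for ever. Hence there is a site $K>0$ which it never passes with positive probability. Following the prescription for $t_0$ steps costs a probability factor of at least $\min(p,\tq)^{mt_0}$. Consequently, for every $t_0$, the event $Z_K(t_0)\le0$ has positive conditional probability.

(iii) Finally the jam persists. Put
\[
\Psi(t)=\min_{b(t)\le y\le K}\,[Z_y(t)+y],\qquad B(t)=Z_{b(t)}(t)+b(t).
\]
As long as $\Psi(t)<B(t)$, the smallest minimizer $y^*$ exceeds $b(t)$ and has $n_{y^*}=Z_{y^*-1}-Z_{y^*}\ge2$. Its front car is standing. So $\Psi$ increases at most by the indicator of $U(y^*,t)\ge\tp$, which has probability $\tq$ independently of $\mathcal F$ and of the past.

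Choose $c$ such that a random walk with these steps stays below $c+(\tq+\epsilon)s$ at all times $s$ with probability at least $1/2$. The function $B$ is determined by $\mathcal F$, and $B(t)\ge Z_0(t)+b(t)$ gives $\liminf B(t)/t>\tq+2\epsilon$. We can therefore choose $t_0$ with $B(t)>K+c+(\tq+\epsilon)t$ for all $t\ge t_0$.

By (ii), $\Psi(t_0)\le K$ with positive conditional probability. Then, again with positive conditional probability,
\[
\Psi(t)\le K+c+(\tq+\epsilon)t<B(t)\qquad\text{for all }t\ge t_0 .
\]
But $Z_K(t)\le\Psi(t)-b(t)$, so $\hat u\le\tq+\epsilon+\beta$ on this event. This contradicts the value of $\hat u$ fixed by $\mathcal F$, and (\ref{eq:upper}) is proved.

\step{Proof of the lower bound.}
Each step $s\to s+1$ of a car $i$ is of exactly one of four types. It is a contact (C) if $v_i(s+1)=g_i(s)$. Otherwise it is a free step (F) with $v_i(s+1)=\min(v_i(s)+1,m)$, a failed start (W), or a slowdown of a moving car by the noise (D).

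Trace a path backwards from a given car at time $t$ to time 0. At a step C the path goes from $(i,s+1)$ to $(i-1,s)$, which is at the same site. At any other step it goes to $(i,s)$. Let $n_C$, $n_F$, $n_W$ and $n_D$ count the four types, and let $\Delta y$ be the number of sites the path covers. Between two successive steps D, and at both ends, the path has the following structure when read forward in time.

First, a step which ends on a standing car is of type W or C. It starts from a standing car at the same site, by (\ref{eq:gap}) in the case C. These steps therefore form an initial block, which contains all steps W. The block lies at the site of the preceding step D, or at the starting site.

Second, a step F cannot follow a step C. After a contact, (\ref{eq:gap}) gives $v_i(s)=g_i(s-1)\ge v_{i-1}(s-1)$, and hence
\[
g_i(s)=v_{i-1}(s)\le\min(v_i(s)+1,m).
\]
So the steps F form a single run. It loses at most $m(m-1)/2$ sites against motion at velocity $m$. Altogether,
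\begin{equation}
n_F\le\frac{\Delta y}{m}+(n_D+1)\frac{m-1}{2}.
\label{eq:nF}
\end{equation}

Let $(y_j,s_j)$, $1\le j\le n_D$, be the sites and times of the steps D. Let $y_0$ be the starting site, $s_0=-1$ and $s_{n_D+1}=t$. Let $M_j\ge0$ be the largest partial sum of $\mathbf 1\{U(y_j,s)<\tp\}-\tp$ over $s_j<s<s_{j+1}$, the empty sum included. The first property gives $n_W\le\tp(n_W+n_C)+\sum_jM_j$. Together with (\ref{eq:nF}) and $t=n_C+n_F+n_W+n_D$ this yields
\begin{equation}
n_C+\frac{\tq}{m}\Delta y\ge\tq t-\Lambda,\qquad\Lambda=\sum_{j=0}^{n_D}(M_j+m).
\label{eq:path}
\end{equation}
The path starts from a car $n_C$ places ahead of the given one. The given car has thus advanced by at least $n_C(1-\rho)/\rho+\Delta y-L$ cells, and so by at least
\begin{equation}
\min\Big\{\frac{1-\rho}{\rho},\frac{m}{\tq}\Big\}\,(\tq t-\Lambda)-L .
\label{eq:advance}
\end{equation}

To bound $\av{e^{\alpha\Lambda}}$ for $\alpha>0$ we sum over all possible sequences $(y_j,s_j)$. There are at most $L$ choices for $y_0$. Given $\ell_j=s_j-s_{j-1}$, there are at most $2m\ell_j$ choices for $y_j$, and $U(y_j,s_j)<p$ has probability $p$. The inequalities of Doob and Hoeffding give $\av{e^{\alpha M_j}}\le4e^{\alpha^2(s_{j+1}-s_j-1)/8}$. For a fixed sequence all these variables belong to different times and are independent. Hence
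\begin{align*}
\av{e^{\alpha\Lambda}}&\le4Le^{\alpha m}e^{\alpha^2t/8}\sum_{k\ge0}(8mp\,e^{\alpha m})^k\sum_{\ell_1+\dots+\ell_k\le t}\ell_1\cdots\ell_k\\
&\le4Le^{\alpha m}e^{\alpha^2t/4}\sum_{k\ge0}\Big(\frac{512\,mp\,e^{\alpha m}}{\alpha^4}\Big)^k .
\end{align*}
In the second line we inserted $e^{\alpha^2(t-\sum\ell_j)/8}\ge1$ and used $\sum_\ell\ell e^{-a\ell}\le a^{-2}$.

Take $\alpha=8(mp)^{1/4}$. The condition on $p$ gives $\alpha m\le2$, so the ratio of the series is at most $e^2/8<1$. By Jensen's inequality $\av\Lambda\le\delta t+O(1)$. Averaging (\ref{eq:advance}), dividing by $t$ and letting $t\to\infty$ proves (\ref{eq:lower}).

\section{Summary}
\label{sec:sum}

We have studied the density waves of the VDR automaton by following its holes. For $v_{max}=1$ the stationary state is (\ref{eq:weight}), and the $T$-point autocorrelation has the form (\ref{eq:main}) with its peak at the velocity (\ref{eq:VJ}). The flow past an observer moving at this velocity fluctuates on the KPZ scale $t^{1/3}$. The constant jam velocity, its relation to the maximum flow and the sharp density $\rho^*$ all emerge as $p\to0$. The corrections at finite noise are (\ref{eq:subjam}), (\ref{eq:cross}) and (\ref{eq:chord}).

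For every $v_{max}$ the bounds (\ref{eq:upper}) and (\ref{eq:lower}) determine the fundamental diagram of a large ring in the weak-noise limit, and (\ref{eq:general}) controls the right-hand side of (\ref{eq:nls}). For $v_{max}>1$ these statements concern the flow and the speed of the holes which carry the jams. We have not calculated the autocorrelation in that case, and the lower bound is informative only for very small $p$. The Takayasu model, also simulated in \cite{NLS}, is not covered.

\end{document}
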